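\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\baselinestretch}{1.15}

\begin{document}

\title{A Short Proof of M\"uller's Extreme Value Refinement of the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller (2019) approximates a sum of $n$ i.i.d.\ variables with a Pareto-like tail by $k$ extreme value terms plus a normal variable with random mean and variance. We give a short proof of his error bound. The approximation is a process evaluated at the $k$th arrival time of a Poisson process, and a martingale identity allows us to replace this time by its mean. The resulting law is infinitely divisible, and characteristic functions compare it directly with the law of the sum. One argument covers finite and infinite variance, and it needs neither order statistics nor the Berry-Esseen theorem. It also removes a factor $k^{1/2}$ from one term of the bound.

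\medskip
\noindent\textbf{AMS subject classification:} 60F05, 60G70, 60E07

\noindent\textbf{Key words and phrases:} Heavy tails, Poisson process, smoothing inequality
\end{abstract}

\section{Introduction}

Let $S_n=\sum_{j=1}^nX_j$, where the $X_j$ are i.i.d.\ with mean zero and distribution function $F$. Suppose that the left tail of $F$ has three moments, and that $1-F(x)$ is close to $(x/\omega)^{-1/\xi}$ for large $x$, with $1/3<\xi<1$. Normal and stable limits describe $S_n$ poorly when $\xi$ is near $1/2$. M\"uller (2019) proposes to use instead
\begin{equation}
W=\omega n^{\xi}\sum_{j=1}^k\Gamma_j^{-\xi}-\frac{\omega n^{\xi}}{1-\xi}\Gamma_k^{1-\xi}+(nV)_+^{1/2}Z. \label{W}
\end{equation}
Here $\Gamma_1<\Gamma_2<\cdots$ are the arrival times of a unit rate Poisson process $N$, $Z$ is standard normal and independent of $N$, $(x)_+=\max(x,0)$, and $V$ is a function of $\Gamma_k$ specified below. The first term stands for the $k$ largest summands, and the other two for the rest. Theorem 1 of M\"uller (2019) bounds the Kolmogorov distance
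\[
d(S_n,W)=\sup_x|\P(S_n\le x)-\P(W\le x)|.
\]

The original proof, which is the only one we know of, conditions on the $k$ largest observations. Their joint law is approximated in total variation by Corollary 5.5.5 of Reiss (1989). The remaining sum is handled by the Berry-Esseen theorem if $\xi\le1/2$, and otherwise by the $L^1$ bound of Goldstein (2010) and a smoothing argument based on the largest summand. Its conditional mean and variance must then be expanded at a random threshold, separately for $\xi<1/2$, $\xi=1/2$ and $\xi>1/2$.

These steps can be avoided by leaving the sample unordered and simplifying $W$. Let $g(s)=\omega(n/s)^{\xi}$, let $v$ be the value that $V$ takes when $\Gamma_k=k$, and define for $s>0$
\begin{equation}
\begin{gathered}
M_s=\sum_{\Gamma_j\le s}g(\Gamma_j)-\int_0^sg(r)dr,\qquad V_s=v-\frac1n\int_k^sg(r)^2dr,\\
Y_s=M_s+(nV_s)_+^{1/2}Z.
\end{gathered} \label{Y}
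\end{equation}
Then $W=Y_{\Gamma_k}$. As $s$ grows, the normal part of $Y_s$ loses variance at the rate $g(s)^2$, which is exactly the rate at which the Poisson part gains it. So replacing the stopping time $\Gamma_k$ by $k$ has only a third order effect. The variable $Y_k$ has an explicit characteristic function $e^{n\psi}$, and $\psi$ is close to the logarithm of the characteristic function of $X_1$. These two observations, Lemmas \ref{lm:stop} and \ref{lm:fixed} below, make up the proof.

The techniques are classical. Comparing a sum with an infinitely divisible law is the method of accompanying laws of Gnedenko and Kolmogorov (1954). The process $M_s$ is a centered and truncated form of the series of LePage, Woodroofe and Zinn (1981), whose truncation error is studied by Bentkus, G\"otze and Paulauskas (1996). Asmussen and Rosi\'nski (2001) analyze the replacement of small jumps by a normal variable. Riabiz, Ardeshiri, Kontoyiannis and Godsill (2018) do so for the series of a stable law cut at a fixed time, and they too rely on Esseen's smoothing inequality. Our martingale identity is an instance of Dynkin's formula, used in the manner of Lindeberg's replacement argument. What we add is the observation that (\ref{W}) is the stopped process (\ref{Y}), and the proof and sharper bound that follow from it.

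Section 2 states the result, and Section 3 proves it.

\section{Assumptions and Main Results}

The assumptions are those of M\"uller (2019). Throughout, $\E[X_1]=0$ and $\int_{-\infty}^0|x|^3dF(x)<\infty$, and the right tail is restricted as follows.

\begin{condition}
There are constants $1/3<\xi<1$ and $x_0,\delta,\omega,L_F>0$ such that on $[x_0,\infty)$, $F$ has the density
\[
(\omega\xi)^{-1}(x/\omega)^{-1/\xi-1}(1+h(x)),\qquad\text{where } |h(x)|\le L_Fx^{-\delta/\xi}.
\]
\end{condition}

Let $\sigma^2(x)$ be the variance of $X_1$ given $X_1\le x$, let $\sigma_0^2=\E[X_1^2]$, and put $u=(n/k)^{\xi}$. The letters $c$ and $C$ denote positive constants that depend only on $F$ and the constants in Condition 1. Their values may change from one appearance to the next.

\begin{theorem}
Assume Condition 1, and define $W$ by (\ref{W}) with either

(a) $1/3<\xi<1/2$ and $\displaystyle V=\sigma_0^2-\frac{\omega^2}{1-2\xi}(\Gamma_k/n)^{1-2\xi}$, or

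(b) $1/3<\xi<1$ and $\displaystyle V=\sigma^2(\omega u)+\frac{\omega^2}{\xi}\int_u^{(n/\Gamma_k)^{\xi}}y^{1-1/\xi}dy$.

\noindent Then $d(S_n,W)\le C\cdot R_0(k,n)$ for all $1\le k<n$, where
\[
R_0(k,n)=\min\left(n^{-1/2}(n/k)^{3\xi-1},\,k^{-\xi}\right)+(k/n)^{\delta}+k/n.
\]
\end{theorem}

The minimum equals its first argument for $\xi<1/2$ and its second for $\xi\ge1/2$. M\"uller's bound is thus $R_0(k,n)$ with $(k/n)^{\delta}$ replaced by the larger term $(k/n)^{\delta}k^{1/2}$. He states it after multiplying $S_n$ and $W$ by a common normalizing constant, which does not change $d$. Hence Theorem 1 contains both parts of his theorem.

The smaller bound changes the best choice of $k$. Write $a_n\asymp b_n$ if $a_n/b_n$ stays bounded away from zero and infinity.

\begin{lemma}
Let $\bar\delta=\min(\delta,1)$ and $k^*\asymp n^{\alpha^*}$, where
\[
\alpha^*=\left(\frac{6\xi+2\bar\delta-3}{6\xi+2\bar\delta-2}\right)_+\text{ for }\xi<1/2,\qquad
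\alpha^*=\frac{\bar\delta}{\bar\delta+\xi}\text{ for }\xi\ge1/2.
\]
Then $\min_kR_0(k,n)\asymp R_0(k^*,n)\asymp n^{-\bar\delta(1-\alpha^*)}$.
\end{lemma}

Indeed, the first term of $R_0$ decreases in $k$, while the rest is of order $(k/n)^{\bar\delta}$ and increases. If $\alpha^*>0$, the two are of the same order at $k^*$. If $\alpha^*=0$, the increasing part dominates already at $k=1$.

\bigskip
\noindent\emph{Remarks.}

1. In the original proof, the factor $k^{1/2}$ enters through the approximation of a $k$-dimensional law in total variation. Removing it can improve the optimized rate. A mean-centered Pareto distribution with $\xi=1/2$, for example, has $\delta=1/2$, and the rate improves from $n^{-1/6}$ to $n^{-1/4}$.

2. The proof gives the same bound for $d(S_n,Y_k)$. The sum of a centered compound Poisson variable and an independent normal variable thus has the same guarantee as $W$.

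3. Our argument concerns only the law of the sum. Conditioning on the extremes also describes their joint behavior with the remaining observations, which the inference procedure of M\"uller (2020) requires.

\section{Proofs}

We use two textbook facts. The first is Esseen's smoothing inequality (Petrov (1975), Chapter V, Theorem 2). If $Y$ has a continuous density bounded by $b$, then for every random variable $X$ and every $T>0$,
\begin{equation}
d(X,Y)\le C\int_0^T|\E e^{itX}-\E e^{itY}|\frac{dt}{t}+\frac{Cb}{T}, \label{esseen}
\end{equation}
with $C$ an absolute constant. The second expresses that $N_s-s$ is a martingale (Br\'emaud (1981), Chapter II). If the process $\phi_s$ is bounded, left-continuous, adapted to $N$, and zero after some fixed time, then
\begin{equation}
\E\int_0^\infty\phi_s\,(dN_s-ds)=0. \label{comp}
\end{equation}
We write $\rho(z)=e^{iz}-1-iz$, so that $|\rho(z)|\le2\min(|z|,z^2)$ and $|\rho(z)+z^2/2|\le|z|^3$ for real $z$.

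By rescaling, assume $\omega=1$. Put
\[
p=k/n=u^{-1/\xi},\qquad \varepsilon=p^{\delta}+p,\qquad \gamma=\min(2,1/\xi).
\]
Since $d\le1$ and $R_0\ge p$, we may assume that $p$ is smaller than any given constant. In particular, $u\ge2x_0$ and $|h|\le Cp^{\delta}\le1/2$ on $[u/2,\infty)$. We may also assume $k>3\xi-1$, since otherwise $k=1$ and $\xi\ge2/3$, so that $R_0\ge1$.

Let $d\nu=\xi^{-1}x^{-1/\xi-1}dx$ on $(0,\infty)$. Then $dF=(1+h)d\nu$ on $[x_0,\infty)$, and $g$ maps Lebesgue measure to $n\nu$, with $g(k)=u$. Hence $V_s=v+\int_u^{g(s)}x^2d\nu$, where
\[
v=\sigma_0^2-\int_u^\infty x^2d\nu\ \text{ in part (a)},\qquad v=\sigma^2(u)\ \text{ in part (b)}.
\]
In both parts this gives $V=V_{\Gamma_k}$, and so $W=Y_{\Gamma_k}$.

We need the moments of $F$ only at the nonrandom threshold $u$. With $w=\int_{-\infty}^ux^2dF$,
\[
\int_u^\infty x\,dF\le Cpu,\qquad \int_{-\infty}^u|x|^3dF\le Cpu^3,\qquad c\max(1,pu^2)\le w\le Cpu^3.
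\]
The first two bounds follow by integrating the density, as $(-\infty,x_0]$ contributes a constant and $pu^3\ge1$. For the third, note that $w$ increases with $u$, that $w\ge\int_{u/2}^ux^2dF$, and that $x^2\le1+|x|^3$.

In part (a), $|v-w|=|\int_u^\infty x^2h\,d\nu|\le Cp^{\delta}\cdot pu^2$. In part (b), $v=w/F(u)-(\int_u^\infty x\,dF)^2/F(u)^2$ and $1-F(u)\le Cp$, so $|v-w|\le Cp(w+pu^2)$. Either way $|v-w|\le C\varepsilon w\le w/2$ for small $p$. Therefore
\begin{equation}
|v-w|\le C\varepsilon v,\qquad v\ge c\max(1,pu^2),\qquad \lambda:=pu^3/v\ge c. \label{v}
\end{equation}
From here on, parts (a) and (b) need not be distinguished.

\begin{lemma}
\label{lm:fixed} $d(S_n,Y_k)\le C(\varepsilon+\lambda n^{-1/\gamma})$.
\end{lemma}

\begin{proof}
The points $g(\Gamma_j)$ with $\Gamma_j\le k$ form a Poisson process on $[u,\infty)$ with intensity $n\nu$. Thus $\E e^{itY_k}=e^{n\psi(t)}$, where
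\[
\psi(t)=-vt^2/2+\int_u^\infty\rho(tx)d\nu.
\]
Let $\varphi(t)=\E e^{itX_1}$ and $K(t)=vt^2+t^{\gamma}$. We claim that, for a constant $c_0>0$,
\begin{align}
\operatorname{Re}\psi(t)&\le-c_0K(t)&&\text{for }t>0, \label{decay}\\
|\log\varphi(t)-\psi(t)|&\le C(\varepsilon+\lambda t)K(t)&&\text{for }0<t\le c. \label{rel}
\end{align}

Clearly $-\operatorname{Re}\psi(t)\ge vt^2/2$. If $\gamma=2$, this proves (\ref{decay}), because $v\ge c$. If $\gamma<2$, then $vt^2\ge cpu^2t^2\ge c\int_0^u(1-\cos tx)d\nu$, so that also $-\operatorname{Re}\psi(t)\ge c\int_0^\infty(1-\cos tx)d\nu=ct^{\gamma}$.

For (\ref{rel}), use $\E[X_1]=0$ to write $\varphi(t)-1=\int\rho(tx)dF$, and hence
\[
\varphi(t)-1-\psi(t)=\int_{-\infty}^u\Big(\rho(tx)+\frac{t^2x^2}{2}\Big)dF+\frac{(v-w)t^2}{2}+\int_u^\infty\rho(tx)h(x)d\nu.
\]
In modulus, the first term is at most $Cpu^3t^3=C\lambda vt^3$, and the second is at most $C\varepsilon vt^2$. The third is at most $Cp^{\delta}t^{\gamma}$: bound it by $Ct^2\int_u^\infty x^{2-\delta/\xi}d\nu$ if $\gamma=2$, and by $Cp^{\delta}\int_0^\infty|\rho(tx)|d\nu$ if $\gamma<2$. Next, $\theta=(1+\gamma)/2$ lies strictly between $1$ and $\gamma$, so $|\varphi(t)-1|\le2\E|tX_1|^{\theta}\le Ct^{\theta}$. For $t\le c$ we thus have
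\[
|\log\varphi(t)-(\varphi(t)-1)|\le|\varphi(t)-1|^2\le Ct^{1+\gamma}\le C\lambda t^{1+\gamma}.
\]
Adding the four bounds gives (\ref{rel}).

Now let $T=c_1/\lambda$. If the constant $c_1$ and $p$ are small enough, then (\ref{rel}) applies on $(0,T]$, and its right-hand side is at most $c_0K(t)/2$ there. Since $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$ and $K(t)/t\le K'(t)$, we obtain for $0<t\le T$
\begin{align*}
\frac{|\varphi(t)^n-e^{n\psi(t)}|}{t}&\le C\Big(\frac{\varepsilon}{t}+\lambda\Big)nK(t)e^{-c_0nK(t)/2}\\
&\le C\varepsilon\,nK'(t)e^{-c_0nK(t)/2}+C\lambda e^{-c_0nt^{\gamma}/4}.
\end{align*}
The last line integrates over $(0,\infty)$ to at most $C(\varepsilon+\lambda n^{-1/\gamma})$. By (\ref{decay}) and Fourier inversion, $Y_k$ has a continuous density bounded by $\int_0^\infty e^{-c_0nt^{\gamma}}dt=Cn^{-1/\gamma}$. The lemma follows from (\ref{esseen}).
\end{proof}

\begin{lemma}
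\label{lm:stop} $d(Y_{\Gamma_k},Y_k)\le Ck^{1/2}u^3(nv)^{-3/2}$.
\end{lemma}

\begin{proof}
We stop before half of the normal variance is used up. Let $m=nv/(2u^2)$ and $\tau=\min(\Gamma_k,k+m)$. Since $g\le u$ on $[k,\infty)$, we have $V_s\ge v/2$ for $0<s\le k+m$. By Chebyshev's inequality, and because $ku^2\le Cnv$ by (\ref{v}),
\[
\P(\tau\ne\Gamma_k)\le k/m^2=4ku^4(nv)^{-2}\le Ck^{1/2}u^3(nv)^{-3/2}.
\]
It thus suffices to bound $d(Y_\tau,Y_k)$.

Fix $t>0$, and let $H_s=\exp(itM_s-nV_st^2/2)$ for $0<s\le k+m$. Then $|H_s|\le e^{-nvt^2/4}$, and integrating out $Z$ gives $\E e^{itY_\tau}-\E e^{itY_k}=\E[H_\tau-H_k]$. At an arrival time $s$, $H$ is multiplied by $e^{itg(s)}$. Between arrivals, its derivative is $(-itg(s)+t^2g(s)^2/2)H_s$. So, with $J_s=\mathbf{1}[s\le\tau]-\mathbf{1}[s\le k]$,
\begin{align*}
H_\tau-H_k={}&\int J_sH_{s-}\big(e^{itg(s)}-1\big)(dN_s-ds)\\
&+\int J_sH_s\Big(\rho(tg(s))+\frac{t^2g(s)^2}{2}\Big)ds.
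\end{align*}
Since $\tau$ is a bounded stopping time, the first integral has mean zero by (\ref{comp}). In the second, $J_s$ vanishes unless $s$ lies between $k$ and $\Gamma_k$. Substituting $s=ky$ and writing $G=\Gamma_k/k$, we find
\begin{equation}
|\E e^{itY_\tau}-\E e^{itY_k}|\le ku^3t^3e^{-nvt^2/4}\;\E\left|\int_1^Gy^{-3\xi}dy\right|. \label{cfstop}
\end{equation}

The last expectation does not depend on $n$, and it is at most $Ck^{-1/2}$. For $k\le6$ we only need it to be finite, which holds because $k>3\xi-1$. For $k\ge7$, bound the integral by $|G-1|(1+G^{-3})$ and apply the Cauchy-Schwarz inequality, using $\E[(G-1)^2]=1/k$ and $\E[G^{-6}]=\prod_{j=1}^6k/(k-j)\le7^6$. Inserting (\ref{cfstop}) into (\ref{esseen}) and letting $T\to\infty$ now yields
\[
d(Y_\tau,Y_k)\le Ck^{1/2}u^3\int_0^\infty t^2e^{-nvt^2/4}dt=Ck^{1/2}u^3(nv)^{-3/2},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem 1]
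The bound in Lemma \ref{lm:stop} equals $C\lambda(knv)^{-1/2}$. By (\ref{v}) and $ku\ge n^{\xi}$, we have $(knv)^{1/2}\ge c\max(n^{1/2},n^{\xi})=cn^{1/\gamma}$. Lemmas \ref{lm:fixed} and \ref{lm:stop} therefore give
\[
d(S_n,W)\le C(\varepsilon+\lambda n^{-1/\gamma}).
\]
By (\ref{v}) again, $\lambda\le C\min(pu^3,u)$, so
\[
\lambda n^{-1/\gamma}\le C\min(n^{-1/2}pu^3,\,n^{-\xi}u)=C\min\left(n^{-1/2}(n/k)^{3\xi-1},\,k^{-\xi}\right).
\]
Hence $d(S_n,W)\le C\cdot R_0(k,n)$.
\end{proof}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item \textsc{Asmussen, S., and J. Rosi\'nski} (2001): ``Approximations of Small Jumps of L\'evy Processes with a View Towards Simulation,'' \emph{Journal of Applied Probability}, 38, 482--493.

\item \textsc{Bentkus, V., F. G\"otze, and V. Paulauskas} (1996): ``Bounds for the Accuracy of Poissonian Approximations of Stable Laws,'' \emph{Stochastic Processes and their Applications}, 65, 55--68.

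\item \textsc{Br\'emaud, P.} (1981): \emph{Point Processes and Queues: Martingale Dynamics}. Springer.

\item \textsc{Gnedenko, B. V., and A. N. Kolmogorov} (1954): \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley.

\item \textsc{Goldstein, L.} (2010): ``Bounds on the Constant in the Mean Central Limit Theorem,'' \emph{Annals of Probability}, 38, 1672--1689.

\item \textsc{LePage, R., M. Woodroofe, and J. Zinn} (1981): ``Convergence to a Stable Distribution via Order Statistics,'' \emph{Annals of Probability}, 9, 624--632.

\item \textsc{M\"uller, U. K.} (2019): ``Refining the Central Limit Theorem Approximation via Extreme Value Theory,'' \emph{Statistics and Probability Letters}, 155, 108564. We refer to the version arXiv:1802.00762.

\item \textsc{M\"uller, U. K.} (2020): ``A More Robust t-Test,'' arXiv:2007.07065.

\item \textsc{Petrov, V. V.} (1975): \emph{Sums of Independent Random Variables}. Springer.

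\item \textsc{Reiss, R.-D.} (1989): \emph{Approximate Distributions of Order Statistics}. Springer.

\item \textsc{Riabiz, M., T. Ardeshiri, I. Kontoyiannis, and S. Godsill} (2018): ``Nonasymptotic Gaussian Approximation for Inference with Stable Noise,'' arXiv:1802.10065.
\end{list}

\end{document}
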